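\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Analytic curves, rich points, and doubly-ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Guth--Katz theorem for curves that need not be algebraic. Take $n$ curves from a compact real-analytic family in $\RR^3$, and a set of points, each on at least two of the curves, no two of which are closer than $\exp(-n^c)$. Then either there are $O(n^{3/2+\eps})$ such points, or many of the curves lie on an analytic surface that is doubly ruled by the family. We also obtain the Guth--Katz bound on $r$-rich points for families such as geodesics, and a joints theorem.

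The proof uses neither a flecnode polynomial nor a B\'ezout bound for the curves. We locate the thinnest region that holds many of the curves, stretch it to unit size, and apply polynomial partitioning there.
\end{abstract}

\section{Introduction}
How many points of $\RR^3$ can lie on two or more of $n$ given curves? If the curves form two families that cross each other on a common surface, the answer is about $n^2$. Guth and Katz \cite{GK} showed that for lines such surfaces are the only way to get much more than $n^{3/2}$ points, and Guth and Zahl extended this to algebraic curves. Over the reals their theorem reads as follows.

\begin{thm}[Guth--Zahl \cite{GZ}]\label{GZThm}
Let $\ml$ be a set of $n$ irreducible algebraic curves of degree at most $d$ in $\RR^3$, and let $A\geq C_dn^{1/2}$. If more than $C_dAn$ points lie on two or more of the curves, then $A$ of the curves lie on a surface whose complexification is doubly ruled by curves of degree at most $d$.
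\end{thm}

The question and its answer make sense for helices, for geodesics of a Riemannian metric, and for trajectories of differential equations. The proof does not, because it rests on B\'ezout's theorem. New obstructions appear as well. The planes $y=\pm x+t$ cut the surface $z=e^{xy}$ in two families of transcendental curves. From these we can choose $n$ curves with $\Omega(n^2)$ intersection points, yet an algebraic surface of degree $d$ contains at most $d$ of them.

We will show that the dichotomy survives for analytic curves, provided that the points being counted are not exponentially close together. The terms in the statement are defined in Section \ref{familySec}.

\begin{thm}\label{introThm}
Fix an analytic family $\mc$ of curves in $\RR^3$ and $\eps>0$. There are $c,C>0$ with the following property. Let $\ml$ be a set of $n$ curves from $\mc$. Let $\pts$ be a set of points, each on at least two curves of $\ml$, whose mutual distances are at least $\exp(-n^c)$. Then for each $A\geq n^{1/2+\eps}$, either $|\pts|\leq CAn$, or there is an analytic surface of bounded complexity that is doubly ruled by $\mc$ and contains arcs of at least $A$ curves of $\ml$.
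\end{thm}

The family may have any number of parameters. The curves may meet at arbitrarily small angles, and they may pass arbitrarily close to each other without meeting. The exponent $1/2$ cannot be lowered, even for lines. At the end of Section \ref{familySec} we state a more precise version, together with bounds for $r$-rich points and for joints.

Theorem \ref{introThm} falls short of a complete analogue of Theorem \ref{GZThm} in two ways: it loses a factor $n^\eps$, and it has a separation hypothesis. We have not been able to remove this hypothesis, and we know no example that shows it is needed.

\subsection{Proof sketch and main ideas}
Suppose that each curve carries far more than $n^{1/2}$ points. After passing to a sub-configuration, we may assume that no small set of curves spans more than its share of the points. A polynomial partition would contradict this if each curve entered about as few cells as a line does. We can arrange that by replacing the curves with Taylor polynomials, except near the wall of the partition. Thus we learn only that the points lie \emph{very close} to a surface. This can really happen with no surface containing many curves, and no bound on the Taylor error rules it out.

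Our remedy is to measure in advance how thin the configuration is. When the projections of two curves to the $(x,y)$-plane cross, there is a vertical gap between the curves. Let $\delta_*$ be the smallest number for which there are robustly many crossings with gap at most $\delta_*$. Using the cutting lemma, we find a set of bounded complexity and volume $O(\delta_*)$ that contains arcs of many curves. This step takes the place of the flecnode polynomial.

Next we show that lying in a thin set is contagious. The curves that spend time in a set of small volume sweep out a set of small volume. After a bounded number of such steps, a large part of the configuration lies in one thin set. If $\delta_*=0$, this set is a surface. Otherwise we stretch it to unit thickness, and apply polynomial partitioning in the new coordinates. The wall now produces many crossings with gap at most $\delta_*/2$, contrary to the choice of $\delta_*$.

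\subsection{Previous work}
For algebraic curves, Sharir and Solomon \cite{SS} extended Theorem \ref{GZThm} to $r$-rich points. Guth \cite{Guth} proved the Guth--Katz bound with an $\eps$ loss using partitions of low degree, and our reduction to an extremal sub-configuration is modelled on his induction.

Less is known outside the algebraic setting. Basu and Raz \cite{BR} and Chernikov, Galvin and Starchenko \cite{CGS} proved Szemer\'edi--Trotter theorems in o-minimal structures; the former note that polynomial partitioning is unavailable there. Indeed, the number of zeros of a polynomial on a subanalytic curve obeys no general bound in terms of the degree \cite{GKP}. Cuttings alone give, for our problem, exponents that tend to $2$ as the number of parameters grows. Lotz, Natarajan and Vorobjov \cite{LNV} gave partitioning theorems for Pfaffian sets, with exponents that depend on the Pfaffian chain. Tao's curved multilinear Kakeya estimate \cite{Tao} concerns triples of uniformly transverse curves.

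We borrow several ideas. Trading smoothness for polynomial approximation goes back to Bombieri and Pila \cite{BP}, and was used for curved Kakeya estimates by Bourgain and Guth \cite{BG}. The proof of Proposition \ref{volumeProp} adapts the proof of the polynomial Wolff axioms by Katz and Rogers \cite{KR}. Lemma \ref{sheetLem} uses the random sampling of Clarkson and Shor \cite{CS}, and the theme of contagion comes from \cite{GK,GZ}.

\section{Analytic families of curves}\label{familySec}
\begin{defn}
An \emph{analytic family} $\mc$ consists of a compact subanalytic set $\Lambda\subset\RR^m$ and two functions $y_a(x),z_a(x)$ that are real-analytic in $(a,x)$ near $\Lambda\times[0,1]$. Its curves are
\[
\{(x,y_a(x),z_a(x))\colon 0\leq x\leq1\},\qquad a\in\Lambda.
\]
We identify a curve with one of its parameters $a$. An analytic surface $S$ is \emph{doubly ruled} by $\mc$ if every point of $S$ lies on two distinct curves of $\mc$ that are contained in $S$ near that point.
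\end{defn}

\begin{rem}
Any compact analytic family of regular arcs can be put in this form, after slightly prolonging the arcs and discarding all but a constant fraction of the points. To do so, cover the parameters by finitely many small boxes, and pigeonhole so that the relevant arcs are graphs over one interval of one linear coordinate.
\end{rem}

\subsection{Definable sets}
\emph{Definable} will mean globally subanalytic; see \cite{vdD,DM}. Implicit constants depend only on $\mc$ and $\eps$. A set or function is \emph{tame} if it belongs to a definable family that depends only on $\mc$ and $\eps$. Any real numbers or curves used to define it are regarded as parameters of that family. This is what we mean by bounded complexity.

A tame set has $O(1)$ connected components, and it is a union of $O(1)$ analytic cylindrical cells. Any two points of a cell are joined by a tame path in the cell. A definable subset of $\RR^3$ is null exactly when its dimension is at most two. Two distinct curves of $\mc$ meet in $O(1)$ points. We write $|\Omega|$ for the Lebesgue measure of $\Omega$. We say that a set $U$ \emph{crosses} $\sigma$ if $\sigma$ meets both $U$ and its complement.

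\begin{thm}[Cutting lemma; {\cite[Theorem 3.2]{CGS}}]\label{cutThm}
For each definable family of subsets of $\RR^m$ there are a constant $C_1$ and a second definable family with the following property. Given $n$ members of the first family and $J>1$, we can cover $\RR^m$ by at most $C_1J^{C_1}$ members of the second family, each crossed by at most $n/J$ of the given sets.
\end{thm}

\begin{thm}[Parameterization; {\cite[Theorem 2.1.3]{CPW}}]\label{paramThm}
For each definable family of subsets of a cube, of dimension at most one, there is a constant $C$ with the following property. For every $j\geq1$, each member of the family is the union of the images of at most $Cj^C$ maps defined on $(0,1)$ whose derivatives of order $1,\ldots,j$ are bounded by $1$.
\end{thm}

We also use three standard facts about polynomials. Let $Z(Q)$ denote the zero set of $Q$.
\begin{itemize}
\item Given a multiset of $e$ points in $\RR^3$ and $D\geq 1$, there is a nonzero polynomial $Q$ of degree at most $D$ such that each component of $\RR^3\setminus Z(Q)$ contains $O(e/D^3)$ of the points \cite{GK}.
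\item If $Q\neq0$ has degree at most $D$ and $D\eta\leq1$, then the $\eta$-neighborhood of $Z(Q)$ has measure $O(D\eta)$ in a fixed cube \cite{Wongkew}.
\item In bounded dimension, a set obtained from polynomials of degree $D^{O(1)}$ by boundedly many Boolean operations, projections and cylindrical decompositions has complexity $D^{O(1)}$. In particular it has a cylindrical decomposition with $D^{O(1)}$ cells \cite{BPR}.
\end{itemize}

\subsection{Statement of the theorem}
\begin{thm}\label{mainThm}
Fix an analytic family $\mc$ and $\eps>0$. There are a constant $C$ and a definable family $\mathcal S$ of surfaces doubly ruled by $\mc$ with the following property. Let $\ml$ be a set of $n$ curves from $\mc$, and suppose that each surface in $\mathcal S$ contains arcs of at most $A$ of them. Let $H\geq3$, and let $\pts$ be a set of points, any two of which are at least $1/H$ apart if they lie on a common curve of $\ml$.
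\begin{enumerate}
\item[(i)] If each point of $\pts$ lies on at least two curves of $\ml$, then
\[
|\pts|\leq C(\log H)^Cn^{3/2+\eps}+CAn.
\]
\item[(ii)] Suppose that any two points lie on $O(1)$ curves of $\ml$, and allow $C$ and $\mathcal S$ to depend on this bound. If each point of $\pts$ lies on at least $r\geq2$ curves of $\ml$, then
\[
|\pts|\leq C(\log H)^C\,\frac{n^{3/2+\eps}}{r^2}+C\,\frac{An^{1+\eps}}{r^3}+C\,\frac nr.
\]
\end{enumerate}
\end{thm}

Theorem \ref{introThm} follows from (i), applied with $\eps/2$ and $\log H\approx n^c$. Part (ii) applies, for example, to geodesics in a small convex ball of a real-analytic Riemannian three-manifold. For lines it is the bound of \cite{GK}, up to the factors $n^\eps$ and $(\log H)^C$.

A \emph{joint} is a point at which three of the curves have linearly independent tangent vectors.

\begin{cor}\label{jointsCor}
If $\pts$ is a set of joints of $n$ curves from $\mc$, separated as in Theorem \ref{mainThm}, then $|\pts|\leq C(\log H)^Cn^{3/2+\eps}$.
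\end{cor}

\section{Lying in a thin set is contagious}
Write $\|f\|=\sup_{[0,1]}|f|$. We need the following Bernstein--Remez inequality. Results of this kind are well known (see \cite{FN}), and we give a proof in Appendix \ref{remezApp}.

\begin{lemma}\label{remezLem}
Let $f_\lambda(x)$ be real-analytic near $X\times[0,1]$, where $X$ is compact and subanalytic. There is a constant $C_2$ such that for all $\lambda\in X$ and $0<\rho<1/2$ we have $\|f_\lambda'\|\leq C_2\|f_\lambda\|$, and the set $\{x\colon|f_\lambda(x)|<\rho^{C_2}\|f_\lambda\|\}$ is covered by at most $C_2$ intervals of total length $\rho/2$.
\end{lemma}

Given $\Omega\subset\RR^3$ and $0<\rho<1/2$, let $\Omega^+$ be the union of all curves of $\mc$ that lie in $\Omega$ over some $x$-interval of length $\rho$. If $\Omega$ is tame, then so is $\Omega^+$. Moreover there is $s=O(1)$ such that $\Omega^+$ contains every curve that has $s$ points in $\Omega$ with $\rho$-separated $x$-coordinates.

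\begin{prop}\label{volumeProp}
If $\Omega$ is tame, then $|\Omega^+|\leq\rho^{-O(1)}|\Omega|$. In particular, if $\Omega$ is null then so is $\Omega^+$.
\end{prop}
\begin{proof}
Divide $[0,1]$ into $\lceil2/\rho\rceil$ equal intervals. For each such interval $I$, let $\Lambda_I$ be the set of curves that lie in $\Omega$ over $I$. Every curve used to form $\Omega^+$ belongs to some $\Lambda_I$. Write $F_x(a)=(y_a(x),z_a(x))$ and fix $x_0$. It suffices to bound the area of $E=F_{x_0}(\Lambda_I)$ by $\rho^{-O(1)}|\Omega|$.

By definable choice there is a tame map $\psi\colon E\to\Lambda_I$ with $F_{x_0}\circ\psi=\mathrm{id}$. It is $C^1$ outside a null set. Let $\Delta(q,x)$ be the Jacobian determinant of $F_x\circ\psi$ at $q$. For fixed $q$, this is a constant multiple of a function $x\mapsto\det(\partial_uF_x(a),\partial_vF_x(a))$, where $a\in\Lambda$ and $u,v$ are unit vectors. These functions form a family as in Lemma \ref{remezLem}. Since $\Delta(q,x_0)=1$, we obtain $\int_I|\Delta(q,x)|\,dx\geq\rho^{O(1)}$.

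For $x\in I$, the map $F_x\circ\psi$ takes values in the slice $\Omega_x$, and each value has $O(1)$ isolated preimages. The area formula gives $\int_E|\Delta(q,x)|\,dq\lesssim|\Omega_x|$. Integrating over $I$, we conclude that $\rho^{O(1)}|E|\lesssim|\Omega|$.
\end{proof}

Null sets will give us doubly ruled surfaces in the following way.

\begin{lemma}\label{patchLem}
Let $Z$ be a tame null set, and let $B$ be a finite set of curves of $\mc$ contained in $Z$. Let $\pts'$ be a set of points, each on at least $\max(2,r/8)$ curves of $B$. Then all but $O(|B|/r)$ points of $\pts'$ lie on $O(1)$ tame surfaces that are doubly ruled by $\mc$ and relatively open in $Z$.

Suppose also that $r=O(1)$, or that any two points lie on $O(1)$ curves of $B$. If one of these surfaces contains arcs of $n'$ curves of $B$, then it contains $O(n'^2/r^3+n'/r)$ points of $\pts'$.
\end{lemma}
\begin{proof}
Decompose $Z$ into analytic cells, compatibly with the set of points that lie on two distinct curves of $\mc$ contained in $Z$. From each two-dimensional cell remove the closures of the other cells. This leaves $O(1)$ surfaces that are relatively open in $Z$, and any of them that meets $\pts'$ is doubly ruled. The rest of $Z$ is a union of $O(1)$ points and analytic arcs. Only $O(1)$ curves share an arc with it, and every other curve meets it in $O(1)$ points. Hence it contains $O(|B|/r)$ points of $\pts'$.

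The last claim is trivial if $r=O(1)$. Otherwise, project the surface injectively to a coordinate plane and apply the Szemer\'edi--Trotter theorem for curves with two degrees of freedom \cite{PS}.
\end{proof}

\section{Configurations}\label{configSec}
From now on $N$ denotes the original number of curves, which we assume is large, and $\eps$ is small. We put $\beta=1/2+\eps$ and
\begin{equation}\label{parameters}
T=N^\tau,\qquad D=\lceil T^{6/\eps}\rceil,\qquad K=D^{C_0},\qquad J=K^{10},\qquad M=J^{C_1+2}.
\end{equation}
Here $C_0$ is a large absolute constant, $C_1$ is the constant of Theorem \ref{cutThm} for a family that depends only on $\mc$, and $\tau>0$ is chosen so that $M^2\leq N^\eps$. We assume that the points of $\pts$ on each curve have $\rho$-separated $x$-coordinates, where
\begin{equation}\label{separation}
\log(1/\rho)\leq2N^c.
\end{equation}
The constant $c>0$ is chosen last.

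\begin{defn}
A \emph{configuration of type $(n,k,r)$} is a set $\ml$ of $n\leq N$ curves and a set $\pts$ of points, together with an assignment of points to curves that contain them. Each point is assigned to between $\max(2,r/4)$ and $r$ curves, and each curve is assigned at least $k/r$ points. A \emph{sub-configuration} uses subsets of the curves, points and assignments.

An \emph{edge} is a point together with two of the curves to which it is assigned. For $B\subset\ml$, let $e(B)$ be the number of edges with both curves in $B$.
\end{defn}

The edges form a multigraph on $\ml$ with bounded multiplicities and minimum degree at least $k/8$. A single point accounts for at most $r$ edges at a given curve.

\begin{lemma}\label{pruneLem}
Suppose that $I>0$ assignments are made to $n$ curves, with each point assigned to between $\max(2,r/2)$ and $r$ curves. Then some of them form a configuration of type $(n',rI/(100n),r)$ with $n'\leq n$.
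\end{lemma}
\begin{proof}
Repeatedly delete any curve with fewer than $I/(100n)$ points, and any point with fewer than $\max(2,r/4)$ curves. Deleting curves removes at most $I/100$ assignments. When a point is deleted, it has already lost at least as many assignments as it has left. Hence some assignments survive.
\end{proof}

\begin{defn}
A configuration of type $(n,k,r)$ is \emph{irreducible} if for every $B\subset\ml$,
\begin{equation}\label{irreducible}
e(B)\leq k|B|\big(N^{-\eps}+T(|B|/n)^\beta\big).
\end{equation}
\end{defn}

\begin{lemma}\label{reduceLem}
A configuration of type $(n,k,r)$ that is not irreducible has a sub-configuration of type $(n',k',r')$ with $r'\leq r$, $k'\geq kN^{-2\eps}$ and $k'/n'^\beta\geq T^{1/2}k/n^\beta$.
\end{lemma}
\begin{proof}
Suppose that $B$ violates \eqref{irreducible}. By dyadic pigeonholing there is $2\leq r'\leq r$ such that the points assigned to between $\max(2,r'/2)$ and $r'$ curves of $B$ carry $\gtrsim e(B)/\log N$ edges. Lemma \ref{pruneLem} gives a sub-configuration with $n'\leq|B|$ and $k'\gtrsim e(B)/(|B|\log N)$.
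\end{proof}

The heart of the paper is the following proposition.

\begin{prop}\label{keyProp}
In an irreducible configuration of type $(n,k,r)$ with $k/r\geq N^{4\eps}$, some tame null set contains at least $n/M$ of the curves.
\end{prop}

We prove it in Sections \ref{crossingSec} and \ref{partitionSec}. Throughout those sections we fix such a configuration, and we \emph{assume that no such null set exists}. We record three preliminary observations.

First, \eqref{irreducible} implies that if $f\geq1/M$, then
\begin{equation}\label{smallSets}
e(B)\leq2Tf^\beta k|B|\qquad\text{whenever }|B|\leq fn.
\end{equation}

Second, call a set of edges \emph{negligible} if it has size $O(K^{-3}kn)$. Discarding $O(M)$ points from each curve loses $O(Mrn)$ edges, which is negligible.

Third, large sets of curves attract their neighbors. Suppose that $\ml'\subset\ml$ spans a graph of minimum degree at least $\kappa\geq k/64$. Let $B\subset\ml'$ with $|B|\geq n/M$, and let $s=O(1)$. Let $B^+$ consist of $B$ and those curves of $\ml'$ whose edges to $B$ involve at least $s$ different points. At least $\kappa|B|/2$ edges of this graph meet $B$, and at most $srn$ of them leave $B^+$. Hence
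\begin{equation}\label{growth}
e(B^+)\geq\kappa|B|/4.
\end{equation}

\section{Crossings in the plane}\label{crossingSec}
In this section, \emph{projection} means projection to the $(x,y)$-plane. We let $C_2$ be the constant of Lemma \ref{remezLem} for the functions $y_a-y_b$.

\subsection{Normalizing the $y$-coordinate}
For $a\in\ml$ let $B(a,w)=\{b\in\ml\colon\|y_a-y_b\|\leq w\}$. Let $w_0$ be the least number for which some $B(a_0,w_0)$ has at least $n/M$ elements. If $w_0=0$, these curves lie on the surface $y=y_{a_0}(x)$, contrary to our assumption. So $w_0>0$.

Put $R=\rho^{-C_2}$. If $s>C_2$, then Lemma \ref{remezLem} gives $B(a_0,w)^+\subset B(a_0,Rw)$. Choose $i=O(\log N)$ so that $w=R^{i+1}w_0$ satisfies $|B(a_0,w)|\leq2|B(a_0,w/R)|$. By \eqref{growth}, the set $B(a_0,w)$ spans at least $k|B(a_0,w)|/64$ edges. It therefore has a nonempty subset $\ml_1$ that spans a graph of minimum degree at least $k/64$. By \eqref{smallSets},
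\begin{equation}\label{L1Large}
|\ml_1|\gtrsim T^{-2}n,\qquad e(\ml_1)\gtrsim T^{-2}kn.
\end{equation}

Replace the coordinate $y$ by $(y-y_{a_0}(x))/w$. This multiplies all volumes and all differences $y_a-y_b$ by the same constant, so Lemma \ref{remezLem} and Proposition \ref{volumeProp} still apply. Put $\theta=w_0/w$, so that $\log(1/\theta)\lesssim\log N\log(1/\rho)$. For every $a\in\ml_1$ we now have $\|y_a\|\leq1$, and
\begin{equation}\label{spread}
\text{fewer than $n/M$ curves $b$ satisfy $\|y_a-y_b\|<\theta$.}
\end{equation}
Until the end of Section \ref{partitionSec}, all curves and edges belong to $\ml_1$.

We will often mark a few disjoint arcs on each curve; an arc may be a single point. An edge is then \emph{marked} if its point lies on a marked arc of each of its two curves. The next lemma says that few edges lie over a planar set of small area. Put $\eta_0=\rho^{2C_2+2}\theta^2$.

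\begin{lemma}\label{areaLem}
Let $U\subset\RR^2$ have area at most $\eta_0$ and a cylindrical decomposition with at most $K$ cells. Suppose that the set $X$ of those $x$ for which $U_x$ contains an interval of length $\eta_0^{1/2}$ has at most $K$ components. If each curve has at most $K$ marked arcs, all of which project into $U$, then the marked edges are negligible.
\end{lemma}
\begin{proof}
We have $|X|\leq\eta_0^{1/2}<\rho$. Remove $X$ and the zero-dimensional cells from the $x$-axis; this discards $O(K)$ points from each curve. What remains of $U$ is a union of $O(K^2)$ connected bands, whose vertical fibers are intervals of length at most $\eta_0^{1/2}$. Each band contains the projections of at most $K$ arcs from each curve. Shorten all of these arcs by $\rho$ at both ends, which discards $O(K^3)$ points from each curve.

If shortened arcs of $a$ and $b$ in the same band lie over a common $x$, then $|y_a-y_b|\leq\eta_0^{1/2}$ on an interval of length $\rho$. By Lemma \ref{remezLem}, $\|y_a-y_b\|<\theta$. So by \eqref{spread}, fewer than $n/M$ arcs of a band lie over any one $x$. We can therefore cut the band into $O(KM)$ pieces by vertical lines, so that each piece meets at most $3n/M$ arcs. Applying \eqref{smallSets} to each piece, we find $O(K^3TM^{-1/2}kn)$ marked edges in total.
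\end{proof}

\subsection{The critical gap}
\begin{defn}
A \emph{crossing} of $a$ and $b$ is a number $x$ with $y_a(x)=y_b(x)$, where $y_a$ and $y_b$ are not identically equal. Its \emph{gap} is $|z_a(x)-z_b(x)|$.

Let $C_3$ be a large constant. A number $\delta\geq0$ is \emph{sparse} if we can delete from each curve at most $C_3$ arcs, each over an interval of length less than $\rho$, so that at most $C_3n^2/J$ pairs of curves still have a crossing with gap at most $\delta$.
\end{defn}

\begin{lemma}[Many small gaps give a thin set]\label{slabLem}
Put $\rho_1=\rho^{C_2}\theta/(2C_2)$. If $\delta$ is not sparse, then there is a tame set $\Omega_0$ with $|\Omega_0|\lesssim\delta$ such that at least $n/J$ curves lie in $\Omega_0$ over an interval of length $\rho_1$.
\end{lemma}
\begin{proof}
Fix a curve $b$, and consider the pairs $(a,x)\in\Lambda\times[0,1]$ for which $x$ is a crossing of $a$ and $b$ with gap at most $\delta$. This set is tame and has finite fibers over $a$. Hence it is the union of the graphs of $O(1)$ continuous functions $x_{b,i}\colon U_{b,i}\to[0,1]$. The sets $U_{b,i}\subset\Lambda$ come from a definable family that depends only on $\mc$, and this family determines the constant $C_1$ in \eqref{parameters}.

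Apply Theorem \ref{cutThm} to the sets $U_{b,i}$ with $b\in\ml_1$, and subdivide the result. We cover $\Lambda$ by $O(J^{C_1})$ tame cells contained in $\Lambda$, each crossed by $O(n/J)$ of these sets. Assign each $a\in\ml_1$ to a cell $\sigma(a)$ that contains it. At most $n/J$ curves belong to cells that receive fewer than $n/M$ curves, and we may ignore the pairs that involve them.

By \eqref{spread}, every other curve $a$ has a partner $a^*\in\ml_1\cap\sigma(a)$ with $\|y_a-y_{a^*}\|\geq\theta$. By Lemma \ref{remezLem}, we can delete $C_2$ short arcs from $a$ so that $|y_a-y_{a^*}|\geq\rho^{C_2}\theta$ on what remains. Join $a$ to $a^*$ by a tame path $a(t)$ in $\sigma(a)$, and put
\[
\Omega(a)=\big\{(x,y_{a(t)}(x),z)\colon\ 0\leq x,t\leq1,\ |y_{a(t)}(x)|\leq1,\ |z-z_{a(t)}(x)|\leq\delta\big\}.
\]
For almost every $(x,y)$ the equation $y_{a(t)}(x)=y$ has $O(1)$ solutions $t$. Hence $|\Omega(a)|\lesssim\delta$.

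Suppose that $a$ and $b$ have a crossing $x=x_{b,i}(a)$ on the remaining part of $a$, and that $U_{b,i}$ does not cross $\sigma(a)$. The second condition fails for only $O(n^2/J)$ pairs. Then $\sigma(a)\subset U_{b,i}$. As $t$ varies, $x_{b,i}(a(t))$ moves continuously from $x$ to $x^*=x_{b,i}(a^*)$, and the corresponding point of $b$ stays in $\Omega(a)$. The function $y_b-y_{a^*}$ vanishes at $x^*$, has size at least $\rho^{C_2}\theta$ at $x$, and has derivative at most $2C_2$. Thus $|x-x^*|\geq\rho_1$.

If each $a$ had fewer than $n/J$ such curves $b$, then $\delta$ would be sparse. So we may take $\Omega_0=\Omega(a)$ for a suitable $a$.
\end{proof}

\begin{lemma}[Few small gaps give few edges]\label{sheetLem}
Let $\delta$ be sparse. Suppose that each curve has at most $K$ marked arcs, and that every crossing between two marked arcs has gap at most $\delta$. Then the marked edges are negligible.
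\end{lemma}
\begin{proof}
Make the deletions from the definition of sparseness, which discards $O(1)$ points from each curve. Shrink the remaining marked arcs so that they begin and end at points of $\pts$. Each curve now has $O(K)$ closed marked arcs, and these have $O(n^2/J)$ crossings in total.

Sample each curve independently with probability $J/n$, and form the vertical decomposition of the projections of the sampled marked arcs. In expectation there are $O(J)$ sampled curves, $O(KJ)$ arcs and $O(J)$ crossings. The decomposition therefore has $O(KJ)$ open trapezoids and vertical walls. There are $N^{O(1)}$ possible trapezoids, and one that meets the projected marked arcs of $h$ curves appears with probability at most $(1-J/n)^h$. So we can fix a sample that obeys the bounds above and in which every trapezoid meets $O(n\log N/J)$ curves.

By \eqref{smallSets}, the trapezoids account for $O(KT(\log N)^2J^{-1/2}kn)$ marked edges, which is negligible. Each curve has $O(KJ)$ points over the walls, and $O(J)$ crossings with sampled curves; we discard these points. Any remaining marked edge joins two curves with the same projection. By \eqref{spread} each class of such curves has fewer than $n/M$ elements, so by \eqref{smallSets} these edges are negligible too.
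\end{proof}

If every $\delta$ were sparse, we could mark every curve in its entirety, and Lemma \ref{sheetLem} would contradict \eqref{L1Large}. Since only finitely many gaps occur, there is a least number $\delta_*\geq0$ that is not sparse. We call it the \emph{critical gap}.

\subsection{Spreading the thin set}
\begin{lemma}\label{thinLem}
We have $\delta_*>0$. There is a tame set $\Omega$ with $0<|\Omega|\leq\rho_1^{-O(1)}\delta_*$ that contains the points of at least $T^{-3}kn$ edges.
\end{lemma}
\begin{proof}
Let $\Omega_0$ be the set given by Lemma \ref{slabLem} for $\delta_*$, and define $\Omega_{j+1}=\Omega_j^+$ using the length $\rho_1\leq\rho$. The set $\Omega_1$ contains a set $B_1$ of at least $n/J$ curves. Define $B_{j+1}=B_j^+$ inside $\ml_1$, with $s$ large enough that $\Omega_{j+1}$ contains the curves of $B_{j+1}$.

Write $f_j=|B_j|/n$. By \eqref{growth} and \eqref{smallSets}, $f_j/256\leq2Tf_{j+1}^{1+\beta}$, and hence
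\[
f_{j+1}\geq\big(f_j/(512T)\big)^{2/3}.
\]
The fixed point of this recursion is $(512T)^{-2}$, and $f_1\geq T^{-O(1)}$. So $f_j\geq T^{-5/2}$ for some $j=O(1)$, and then $e(B_{j+1})\geq T^{-3}kn$ by \eqref{growth}.

Put $\Omega=\Omega_{j+1}$. This set is tame, and $|\Omega|\leq\rho_1^{-O(1)}\delta_*$ by Proposition \ref{volumeProp}. It contains at least $n/M$ curves, so by assumption it is not null. In particular $\delta_*>0$.
\end{proof}

\section{Polynomial partitioning in a thin set}\label{partitionSec}
In this section we finish the proof of Proposition \ref{keyProp}.

\subsection{Stretching the thin set}
Put $h=|\Omega|/\eta_0$. Let $U_0$ be the set of $(x,y)$ over which $\Omega$ contains a vertical interval of length $h$. This set is tame and has area at most $\eta_0$. By Lemma \ref{areaLem}, the edges over $U_0$ are negligible.

Over any other point, the fiber of $\Omega$ consists of $O(1)$ intervals of length at most $h$. By pigeonholing, there are a tame function $g(x,y)$ and a set $E$ of edges, with
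\begin{equation}\label{ELarge}
|E|\gtrsim T^{-3}kn,
\end{equation}
whose points satisfy $0\leq z-g(x,y)\leq h$. We extend $g$ by zero to the whole plane; it need not be continuous. Define
\[
\Phi(x,y,z)=\Big(x,\ y,\ \frac{z-g(x,y)}h\Big),\qquad \mathcal Q=[0,1]\times[-1,1]\times[0,1].
\]
We identify the points of the edges in $E$ with their images, which lie in $\mathcal Q$. For a curve $a$, let $\tilde a=\Phi(a)\cap\mathcal Q$. These sets are tame. A connected subset of $\tilde a$ is the image of an arc of $a$, and we call it an arc as well.

Choose $\eta$ so that
\begin{equation}\label{etaDef}
\eta^{1/2}=\min\big(\eta_0/K,\ \delta_*/(2h)\big).
\end{equation}
By Lemma \ref{thinLem}, $\delta_*/h\geq\eta_0\rho_1^{O(1)}$. Hence $\log(1/\eta)\lesssim\log N\log(1/\rho)\lesssim N^{2c}$. It is essential that this bound does not depend on how small $\delta_*$ is.

Apply Theorem \ref{paramThm} with $j\approx\log(1/\eta)$, and replace each map by its Taylor polynomial at $1/2$. If $c$ is small enough, we obtain the following.
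\begin{quote}
Each $\tilde a$ is the union of the images of at most $T$ continuous maps $\varphi$ on $(0,1)$. Each $\varphi$ is uniformly within $\eta$ of a polynomial map $\psi$ of degree at most $T$.
\end{quote}
This is the only place where \eqref{separation} is used.

Write $V^\eta$ for the closed $\eta$-neighborhood of $V$. Let $V\subset\RR^3$ be semialgebraic of complexity $D^{O(1)}$. If $\varphi(t)\in V$ then $\psi(t)\in V^\eta$. The set of $t$ with $\psi(t)\in V^\eta$ consists of $D^{O(1)}$ intervals, and $\varphi$ maps these into $V^{2\eta}$. We choose $C_0$ so that $K$ exceeds each of the quantities $D^{O(1)}$ that occur in this section. Thus
\begin{equation}\label{arcs}
\text{$\tilde a\cap V$ is covered by at most $K$ disjoint arcs of $\tilde a$ contained in $V^{2\eta}$.}
\end{equation}

\subsection{The cells}
Let $Q$ be a partitioning polynomial of degree at most $D$ for the points of the edges in $E$, counted with multiplicity. Put $Z=Z(Q)$. We first count the edges whose points lie outside $Z^\eta$.

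If such a point is $\varphi(t)$, then $\psi(t)$ lies in the same component of $\RR^3\setminus Z$. Each $\psi$ enters at most $TD+1$ components. Hence, if $B_i$ is the set of curves belonging to these edges in the $i$-th component, then $\sum_i|B_i|\leq2T^2Dn$.

At most $2D^3/T$ components have $|B_i|>T^3n/D^2$, and together they contain $O(|E|/T)$ edges. By \eqref{smallSets}, the number of edges in the other components is at most
\[
2T\,(T^3/D^2)^\beta\,k\cdot2T^2Dn\leq4T^6D^{-2\eps}kn\leq4T^{-6}kn.
\]
By \eqref{ELarge}, at least half of the edges in $E$ therefore have their points in $Z^\eta$.

\subsection{The wall}
Let $W=Z^{3\eta}\cap\mathcal Q$, so that $|W|\lesssim D\eta$. Let $\Theta$ be the set of $(x,y)$ over which $W$ contains a vertical interval of length $\eta^{1/2}$. Its area is $O(D\eta^{1/2})$. Take a cylindrical decomposition adapted to $W$, to $\Theta\times\RR$ and to $\mathcal Q$, and let $\Gamma$ be the union of its planar cells of dimension at most one. Put
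\[
U_1=(\Theta\cup\Gamma^{3\eta})\cap[-1,1]^2.
\]
The boundary of $\Theta$ lies in $\Gamma$, and $\Gamma$ lies in an algebraic curve of degree $D^{O(1)}$. Hence $U_1^{2\eta}$ has area at most $K\eta^{1/2}\leq\eta_0$. Apply \eqref{arcs} to $U_1\times\RR$, and then Lemma \ref{areaLem} to $U_1^{2\eta}$. We see that the edges of $E$ over $U_1$ are negligible.

It remains to count the edges with points in $V=(Z^\eta\cap\mathcal Q)\setminus(U_1\times\RR)$. A \emph{sheet} is a connected component of $W\cap(\sigma\times\RR)$, where $\sigma$ is an open planar cell disjoint from $\Theta$. There are at most $K$ sheets, and the vertical fibers of a sheet are intervals of length at most $\eta^{1/2}$. The arcs given by \eqref{arcs} for $V$ lie in $W$, and their projections avoid $\Gamma\cup\Theta$. So each of them lies in a single sheet.

Fix a sheet, and mark those of the arcs that lie in it. In the original coordinates, any crossing between two marked arcs has gap at most $h\eta^{1/2}$. By \eqref{etaDef} this is at most $\delta_*/2$, which is sparse. By Lemma \ref{sheetLem}, the marked edges are negligible. Every edge of $E$ with its point in $V$ is marked for the sheet containing that point.

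Summing over the sheets gives $|E|\lesssim K^{-2}kn$, which contradicts \eqref{ELarge}. This proves Proposition \ref{keyProp}.\qed

\section{Proving Theorem \ref{mainThm}}
We prove the theorem with $7\eps$ in place of $\eps$, and we write $N$ for the number of curves. In case (i) we put $r=2$. In both cases, counting pairs of curves gives $|\pts|\lesssim N^2/r^2$. This proves the theorem if $\log H>N^c$ or if $N$ is bounded. So we may assume that \eqref{separation} holds, that $N$ is large, and that
\[
|\pts|\geq N^{3/2+7\eps}/r^2,\qquad|\pts|\geq200N/r.
\]
Assign each point to exactly $r$ curves. Lemma \ref{pruneLem} gives a configuration $G_0$ of type $(n_0,k_0,r)$, where $k_0=r^2|\pts|/(100N)$. We must find a tame doubly ruled surface containing arcs of $\gtrsim k_0$ curves in case (i), and of $\gtrsim N^{-\eps}k_0r$ curves in case (ii).

\subsection{Passing to an irreducible configuration}
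Apply Lemma \ref{reduceLem} repeatedly, obtaining configurations $G_i$ of type $(n_i,k_i,r_i)$. The ratio $k_i/n_i^\beta$ starts above $N^{5\eps}$, grows by a factor $T^{1/2}$ at each step, and is always $O(N)$. So after $j=O(1)$ steps we reach an irreducible configuration $G_j$. For every $i$ we have
\begin{equation}\label{chain}
k_i^2\geq N^{10\eps}n_i,\qquad k_{i+1}\geq N^{-2\eps}k_i,\qquad r_{i+1}\leq r_i.
\end{equation}

We claim that $k_i/r_i\geq N^{4\eps}$. This is clear in case (i). In case (ii), suppose first that $k_i/r_i\geq2$. Each of the curves assigned to a fixed point then has a second point, and $\gtrsim r_i$ of these second points are distinct. Each of them lies on $\gtrsim r_i$ curves, and any two of them share $O(1)$ curves. Hence $n_i\gtrsim r_i^2$, and \eqref{chain} gives $k_i/r_i\geq N^{4\eps}$. The hypothesis $k_i/r_i\geq2$ holds for $i=0$, and by \eqref{chain} it passes from $i$ to $i+1$. This proves the claim.

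By Proposition \ref{keyProp}, a tame null set contains $n_j/M$ curves of $G_j$. It therefore contains at least $n_jk_j/(Mr_j^2)\geq N^\eps n_j/r_j$ points of $G_j$.

\subsection{Returning to the original configuration}
Consider one of the configurations $G_i$, and drop the index. Suppose that a tame null set $Z$ contains a set $\pts'$ of $p\geq N^\eps n/r$ of its points. The set $Z^+$ is tame and null by Proposition \ref{volumeProp}. Let $B$ be the set of curves of $G_i$ that lie in $Z^+$. Every other curve contains $O(1)$ points of $\pts'$. Hence at least half of the points of $\pts'$ are assigned to at least $\max(2,r/8)$ curves of $B$. By Lemma \ref{patchLem},
\begin{equation}\label{surface}
\begin{gathered}
\text{some tame doubly ruled surface $S$ contains $\gtrsim p$ of these points,}\\
\text{and it contains arcs of $\gtrsim\min\big((pr^3)^{1/2},\,pr\big)$ curves of $B$.}
\end{gathered}
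\end{equation}
The number of points of $G_i$ in $Z^+$ is therefore at least
\[
|B|\,k/r^2\gtrsim\min\big((pk^2/r)^{1/2},\ pk/r\big).
\]
If $p<N^{-\eps}k^2/r$, this exceeds $N^{\eps/3}p$. So after $O(1)$ repetitions we have a tame null set that contains $N^{-\eps}k_i^2/r_i$ points of $G_i$. If $i>0$, then by \eqref{chain} this number is at least $N^\eps n_{i-1}/r_{i-1}$, and we can repeat the argument in $G_{i-1}$.

We arrive at a tame null set that contains $p\geq N^{-\eps}k_0^2/r$ points of $G_0$. By \eqref{surface}, a tame doubly ruled surface contains arcs of $\gtrsim N^{-\eps}k_0r$ curves. This proves (ii).

To prove (i) we remove the factor $N^{-\eps}$. We have found a set $B$ of $\gtrsim N^{-\eps}k_0$ curves inside a tame null set. Apply \eqref{surface} once more, taking $\pts'$ to be the set of points assigned to curves of $B$. There are $p\geq|B|k_0/4\geq N^\eps n_0$ such points. We obtain a surface $S$ containing $\gtrsim p$ of them, each of which lies on a curve of $B$ and on a second curve with an arc in $S$. Two curves meet in $O(1)$ points, so $S$ contains arcs of $\gtrsim p/|B|\gtrsim k_0$ curves.\qed

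\subsection{Joints}
\begin{proof}[Proof of Corollary \ref{jointsCor}]
Fix a triple of curves with independent tangents at each joint. Write $|\pts|=kn$, and suppose that $k$ exceeds a large multiple of $(\log H)^Cn^{1/2+\eps}$. Repeatedly delete any curve that belongs to fewer than $k$ triples, together with those triples. We are left with a nonempty collection in which each curve belongs to at least $k$ triples.

By Theorem \ref{mainThm}(i), a tame surface contains arcs of $\gtrsim k$ of these curves. By Proposition \ref{volumeProp}, a tame null set $Z$ contains these curves entirely, and so it contains $\gtrsim k^2$ joints. For all but $O(n)$ of these joints, all three curves lie in $Z^+$. Such a joint cannot lie on a smooth surface that is relatively open in $Z^+$. By Lemma \ref{patchLem} there are $O(n)$ of them. Hence $k^2\lesssim n$, a contradiction.
\end{proof}

\appendix
\section{A Bernstein--Remez inequality}\label{remezApp}
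In this section we prove Lemma \ref{remezLem}. Implicit constants here depend on the family $f_\lambda$.

The functions $f_\lambda$ extend holomorphically and definably to a fixed closed rectangle in $\mathbb C$ that contains $[0,1]$ in its interior. Let $f=f_\lambda$, which we may assume is not constant. For each $u\in\mathbb C$ the equation $f=u$ has finitely many solutions in the rectangle, and by o-minimality their number is $O(1)$. By Rouch\'e's theorem, $f$ has $O(1)$ zeros $x_1,\ldots,x_p$ in the open rectangle, counted with multiplicity.

Write $f=g\prod_j(x-x_j)$. The function $g$ has no zeros in the open rectangle, and it belongs to a definable family. On any segment, the set where $g$ is real and positive has $O(1)$ components. Hence a continuous branch of $\arg g$ varies by $O(1)$ over the rectangle. Its harmonic conjugate $\log|g|$ then varies by $O(1)$ over a fixed smaller neighborhood of $[0,1]$.

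On this neighborhood $\prod_j|x-x_j|\lesssim1$, while the maximum of this product over $[0,1]$ is $\gtrsim1$. Therefore
\[
\|f\|\prod_j|x-x_j|\ \lesssim\ |f(x)|\ \lesssim\ \|f\|
\]
on the neighborhood. The upper bound and Cauchy's estimate give $\|f'\|\lesssim\|f\|$. If $C_2$ is large, the lower bound gives $|f(x)|\geq\rho^{C_2}\|f\|$ whenever $x\in[0,1]$ is at distance at least $\rho/(4p+4)$ from every $x_j$.\qed

\end{document}
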